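\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spectral asymptotics of fractional processes]
{A short proof of the exact spectral asymptotics for two fractional processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
No explicit diagonalization is known for the covariance operators of the integrated fractional Brownian motion and the
fractional Ornstein--Uhlenbeck process. Chigansky, Kleptsyna and Marushkevych found two asymptotic terms of their
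eigenvalues and a uniform approximation of their eigenfunctions, by solving an equivalent system of integral and algebraic
equations. We derive both theorems, for all values of the Hurst exponent at once, from one a priori estimate.
The estimate decouples the two ends of the interval, so that no auxiliary system has to be solved and all the constants
come out in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t,\, t\in[0,1])$ be a centered process with a continuous covariance function $K(s,t)$. Its Karhunen--Lo\`eve
expansion is built from the solutions of the eigenproblem
\begin{equation}\label{eigpr}
(K\varphi)(t):=\int_0^1K(s,t)\varphi(s)\,ds=\lambda\varphi(t),\qquad t\in[0,1].
\end{equation}
We list the eigenvalues as $\lambda_1\ge\lambda_2\ge\dots$, with multiplicities, and denote by $\varphi_n$ the corresponding
real eigenfunctions of unit norm in $L^2(0,1)$.

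In the classical examples \eqref{eigpr} is equivalent to a differential equation. The Brownian motion leads to the vibrating
string, with $\lambda_n=\nu_n^{-2}$ and $\nu_n=\pi(n-\frac12)$. Its integral leads to the clamped--free beam, with
$\lambda_n=\nu_n^{-4}$, where $\nu_n$ is the $n$-th positive root of $\cos\nu\cosh\nu=-1$; see, e.g., \cite{GHT03}.
In both cases
\begin{equation}\label{classical}
\nu_n=\pi\big(n-\tfrac12\big)+o(1),\qquad n\to\infty .
\end{equation}

No such reduction is known for the fractional Brownian motion (f.B.m.) $B^H$ with Hurst exponent $H\in(0,1)\setminus\{\frac12\}$. Its covariance function is
\begin{equation}\label{fbm}
\tfrac12\big(s^{2H}+t^{2H}-|s-t|^{2H}\big)=\frac{c_H}{2\pi}\int_\Real\frac{(e^{-i\xi s}-1)(e^{i\xi t}-1)}{|\xi|^{2H+1}}\,d\xi,
\end{equation}
where $c_H:=\sin(\pi H)\Gamma(2H+1)$. The leading term of its eigenvalues is due to Bronski \cite{Br03}. The second term and
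the eigenfunctions were found by Chigansky and Kleptsyna \cite{ChK}, who developed a method of Ukai \cite{Ukai}; see also
Pal'tsev \cite{P03}. Together with Marushkevych \cite{ChKM}, they then treated the integrated f.B.m. and the fractional
Ornstein--Uhlenbeck process. The eigenvalue asymptotics was later extended to general boundary conditions by Nazarov \cite{N19},
and to equations of arbitrary even order by Chigansky, Kleptsyna, Nazarov and Rastegaev \cite{ChKNR}.

The papers \cite{ChK,ChKM,N19,ChKNR} share one scheme. The eigenproblem is converted into a Riemann boundary value problem, and
this in turn into an equivalent system of integral and algebraic equations. The system is shown to be solvable, the zeros of its
determinant are located, and their enumeration is calibrated. For the integrated f.B.m. the scheme is run twice in \cite{ChKM},
with a $3\times3$ determinant for $H<\frac12$ and a $6\times6$ determinant for $H>\frac12$, and the two answers are identified by
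computer algebra. The more general analysis of eigenvalues in \cite{ChKNR} keeps this division into cases and takes some
sixty pages.

In this paper we prove both main theorems of \cite{ChKM}, including their assertions on the eigenfunctions, by one short argument.
It uses Cauchy's theorem and standard properties of the Poisson and Cauchy integrals. The only spectral asymptotics taken from the
literature is \eqref{classical}. Section \ref{sec-overview} explains where the savings come from and which ideas are borrowed.

\section{Main results}

Let $m=2$ for the integrated f.B.m. and $m=1$ for the Ornstein--Uhlenbeck process, and put
$$
d:=H-\tfrac12,\qquad \gamma:=2m+2d,\qquad \theta:=\pi/\gamma .
$$
The function $\omega(\xi):=(|\xi|^{-2d}-\xi^{2m})/(1-\xi^2)$, with $\omega(\pm1)=\gamma/2$, is positive and smooth on
$\Real\setminus\{0\}$. The boundary layers are expressed through
\begin{equation}\label{Ydef}
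Y(z):=\exp\left(\frac1\pi\int_0^\infty\frac{z\log\omega(\xi)}{z^2+\xi^2}\,d\xi\right),\qquad \Re z>0,
\end{equation}
the density
\begin{equation}\label{rho}
\rho(t):=\frac{\sin\pi d}{\pi}\,\frac{t^{m+2d}\,Y(t)}{|e^{i\pi d}-(-1)^mt^\gamma|^2},\qquad t>0,
\end{equation}
which is understood as zero if $d=0$, and the polynomial
\begin{equation}\label{Pdef}
P(t):=\begin{cases}
\cos\theta-t\sin\theta, & m=1,\\
\cos2\theta-t\sin4\theta+2t^2\sin\theta\sin3\theta, & m=2 .
\end{cases}
\end{equation}

\subsection{Integrated fractional Brownian motion}
Here $X_t=\int_0^tB^H_s\,ds$ and $\gamma=2H+3$. The following is Theorem 2.1 of \cite{ChKM}, with its constants evaluated.

\begin{thm}\label{thm-ifBm}
Let $H\in(0,1)$.

\medskip\noindent
{\bf 1.} The eigenvalues are $\lambda_n=c_H\nu_n^{-2H-3}$, where
$$
\nu_n=\pi\Big(n-\frac12\Big)-\pi\frac{(H-\frac12)^2}{2H+3}+O(n^{-1}).
$$

\medskip\noindent
{\bf 2.} With a suitable choice of signs, $\varphi_n=\varphi_n^{(1)}+\varphi_n^{(2)}+\varphi_n^{(3)}+O(n^{-1})$ uniformly on $[0,1]$.
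The oscillatory term and the polynomial boundary layer are
\begin{align*}
\varphi_n^{(1)}(x)&=\sqrt2\cos\Big(\nu_nx+\frac{2H+1}{8}\pi-\frac{2H-1}{2H+3}\pi\Big),\\
\varphi_n^{(2)}(x)&=\sqrt{2H+3}\int_0^\infty\rho(t)\Big(P(t)e^{-t\nu_nx}-(-1)^ne^{-t\nu_n(1-x)}\Big)dt .
\end{align*}
The exponential boundary layer is
$$
\varphi_n^{(3)}(x)=-\frac{q}{\sqrt{2H+3}}\,
\Re\bigg\{\frac{Y(\zeta)}{\zeta}\Big(P(\zeta)e^{-\zeta\nu_nx}-(-1)^ne^{-\zeta\nu_n(1-x)}\Big)\bigg\},
$$
where $\zeta:=e^{i\theta d}$, and $q=0,1,2$ for $H<\frac12$, $H=\frac12$, $H>\frac12$ respectively.

\medskip\noindent
{\bf 3.} With the same signs,
\begin{align*}
\varphi_n(1)&=(-1)^n\sqrt{2H+3}\,\big(1+O(n^{-1})\big),\\
\int_0^1\varphi_n(x)\,dx&=-\nu_n^{-1}\sqrt{2H+3}\,\sin\Big(\frac{2\pi}{2H+3}\Big)\big(1+O(n^{-1})\big).
\end{align*}
\end{thm}

\begin{rem}
In \cite{ChKM} the second term of $\nu_n$ is written as $-\frac\pi2d+\arctan\Delta$ and the phase of $\varphi^{(1)}_n$ as
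$\frac{2H+1}8\pi-\arctan\Delta$. In terms of $b=\cot\theta$ and $b_2=-\frac13\cot3\theta=-\frac{b^3-3b}{3(3b^2-1)}$, their constant is
$$
\Delta=\frac{\frac13b^3-b_2}{\frac14+\frac12b^2+b_2b-\frac1{12}b^4}=-\frac{4b(b^2-1)}{b^4-6b^2+1}=-\tan4\theta .
$$
Thus $\arctan\Delta=\pi-4\theta=\frac{2H-1}{2H+3}\pi$, and both expressions agree with ours. The amplitudes and phases of
$\varphi^{(3)}_n$ are not written out in \cite{ChKM}. That term is said there to vanish at $H=\frac12$ as well, but the explicit
eigenfunctions of the beam show that it is present.
\end{rem}

\subsection{Fractional Ornstein--Uhlenbeck process}
Here $X$ solves the equation $X_t=\beta\int_0^tX_s\,ds+B^H_t$ and $\gamma=2H+1$. The next result is Theorem 2.2 of \cite{ChKM}.
For $\beta=0$ it is the theorem of \cite{ChK} on the f.B.m. itself.

\begin{thm}\label{thm-fOU}
Let $H\in(0,1)$ and $\beta\in\Real$.

\medskip\noindent
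{\bf 1.} For all large $n$,
$$
\lambda_n=c_H\frac{\nu_n^{1-2H}}{\nu_n^2+\beta^2},\qquad\text{where}\quad
\nu_n=\pi\Big(n-\frac12\Big)-\pi\frac{(H-\frac12)^2}{2H+1}+O(n^{-1}).
$$

\medskip\noindent
{\bf 2.} With a suitable choice of signs, uniformly on $[0,1]$,
\begin{multline*}
\varphi_n(x)=\sqrt2\sin\Big(\nu_nx+\frac{2H-1}{8}\pi-\frac{2H-1}{2H+1}\,\frac\pi2\Big)\\
-\sqrt{2H+1}\int_0^\infty\rho(t)\Big(P(t)e^{-t\nu_nx}+(-1)^ne^{-t\nu_n(1-x)}\Big)dt+O(n^{-1}).
\end{multline*}

\medskip\noindent
{\bf 3.} With the same signs,
\begin{align*}
\varphi_n(1)&=-(-1)^n\sqrt{2H+1}\,\big(1+O(n^{-1})\big),\\
\int_0^1\varphi_n(x)\,dx&=\nu_n^{-1}\sqrt{2H+1}\,\sin\Big(\frac{\pi}{2H+1}\Big)\Big(1+O\big(n^{-1}+|\beta|n^{-H-\frac12}\big)\Big).
\end{align*}
\end{thm}

\begin{rem}
The constant $\ell_H$ of \cite{ChKM} equals $\cot\theta$, so that
$\arcsin\big(\ell_H/\sqrt{1+\ell_H^2}\big)=\frac\pi2-\theta$ and $P(t)=(\ell_H-t)/\sqrt{1+\ell_H^2}$.
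Some signs differ from those printed there. The layer at $x=0$ in \cite[(1.6)]{ChKM} should have the opposite sign, as it does in
\cite{ChK}, and \cite[(1.7)]{ChKM} describes $-\varphi_n$, as the case $H=\frac12$ shows.
The formula for the integral is stated in \cite{ChKM} without a residual, and we read it as an asymptotic equivalence.
Our residual matches the one in their proof, which is written out for $H>\frac12$. For $H<\frac12$ and $\beta\neq0$ we claim only the relative error
$O(n^{-H-1/2})$.
\end{rem}

\section{Preliminaries}

\subsection{Notations}
All powers are principal, and the imaginary axis is oriented upwards. We write $\widehat f(z)=\int e^{-zy}f(y)\,dy$, where the integral
is over the interval on which $f$ is defined. Let $\Pi:=\{\Re z\ge0\}\setminus\{0\}$. A function is called {\em regular} if it is
continuous on $\Pi$ and holomorphic in its interior.

For the integrated f.B.m. we set $\beta=0$. The pair $(H,\beta)$ ranges over a fixed compact subset of $(0,1)\times\Real$.
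Unless stated otherwise, the constants $C$, the bounds $O(\cdot)$ as $\nu\to\infty$ and the threshold implied by ``large $\nu$''
depend only on this set. On the other hand, the symbols $O$ and $o$ that describe a function of $z$ or $s$ at zero or infinity
need not be uniform in the parameters or in the eigenpair. They serve only to move contours and to compute limits.

\subsection{Overview of the proof}\label{sec-overview}
We stretch the interval to length $\nu$, so that the eigenvalue becomes $1$. The problem is then governed by the structural function
\begin{equation}\label{Lambda}
\Lambda(z):=(-z^2)^{-d}-(-z^2)^m,\qquad z\in\mathbb C\setminus\Real .
\end{equation}
The Laplace transform of the equation involves two unknown functions $\Phi_0$ and $\Phi_1$, one for each endpoint.
This first step is as in \cite{Ukai,ChK,ChKM}. Three choices shorten the rest.

\medskip\noindent
(i) We factor $\Lambda$ on the imaginary axis, where its only zeros are $\pm i$ for every $H$. The four extra zeros, which
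appear for $m=2$ and $H>\frac12$ and enlarge the determinant in \cite{ChKM}, impose no conditions here.

\medskip\noindent
(ii) We only estimate eigenfunctions and never construct them. Up to small errors, $\Phi_0/Y$ turns out to be a multiple of $P$ and $\Phi_1/Y$ a constant.
Substituting $z=i$ then determines $\nu$ modulo $\pi$. This necessary condition suffices, because it prevents the $n$-th
eigenvalue from changing its label as the parameters move to the Brownian case.

\medskip\noindent
(iii) The drift is kept out of $\Lambda$ and is absorbed in the same estimate. Hence $Y$ does not depend on $\nu$, and one proof serves
both processes.

\medskip
Reduction of a problem on an interval to two weakly coupled problems on half-lines is a classical use of the Wiener--Hopf
method \cite{Noble}. Factors of the form \eqref{Ydef}, with the real zeros of the symbol divided out, are those used by Kwa\'snicki
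\cite{Kw11} on the half-line. The inequality $|\sin\pi d|<1$, which closes our estimate, also underlies the contraction property
in \cite[Lemma 5.6]{ChK}. Continuity in $H$ is used in \cite[Section 5.1.7]{ChK} to enumerate solutions that have already been constructed;
here it replaces their construction as well. Nazarov \cite{N19} treats the drift as a perturbation at the level of eigenvalues.
The short form of the second term of $\nu_n$ appears in \cite{ChK24} for $m=1$ and follows from \cite[Theorem 1]{ChKNR} for $m=2$.

\section{Proof of Theorems \ref{thm-ifBm} and \ref{thm-fOU}}

\subsection{The Laplace transform}
For real $f\in L^2(0,1)$ let $\chi_f$ solve $(-1)^m\chi^{(m)}-\beta\chi=f$ with $\chi^{(j)}(1)=0$ for $j<m$.
For both processes, integration by parts gives $\int_0^1fX\,dt=-\int_0^1\chi_f'B^H\,dt$. Since
$\int_0^1\chi_f'(s)(e^{-i\xi s}-1)\,ds=i\xi\,\widehat\chi_f(i\xi)$, formula \eqref{fbm} yields
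\begin{equation}\label{form}
\langle Kf,g\rangle=c_H\,a(\chi_f,\chi_g),\qquad
a(\psi,\chi):=\frac1{2\pi i}\int_{i\Real}(-w^2)^{-d}\,\widehat\psi(w)\,\widehat\chi(-w)\,dw .
\end{equation}
In particular, all eigenvalues are positive, and hence all eigenfunctions are continuous.

Fix an eigenpair $(\lambda,\varphi)$, with $\varphi$ real and of unit norm. For both processes define $\nu>0$ by
\begin{equation}\label{nudef}
\lambda=c_H\nu^{-\gamma},
\end{equation}
and put $\eps:=\beta/\nu$, $L:=(-d/dy)^m-\eps$ and $\psi(y):=\nu^m\chi_\varphi(y/\nu)$ for $y\in[0,\nu]$. Then
$L\psi(y)=\varphi(y/\nu)$. Let
$$
\Psi_0(z):=\widehat\psi(z),\qquad \Psi_1(z):=\int_0^\nu e^{-zy}\psi(\nu-y)\,dy=e^{-\nu z}\Psi_0(-z)
$$
be the transforms of $\psi$ taken from the two endpoints. The first lemma expresses the eigenproblem in terms of these entire functions.

\begin{lem}\label{lem-Laplace}
For $j=0,1$ and $z\in\mathbb C\setminus\Real$,
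\begin{equation}\label{main}
\Lambda(z)\Psi_j(z)=\Phi_j(-z)+e^{-\nu z}\Phi_{1-j}(z)+\eps^2\Psi_j(z).
\end{equation}
Here $\Phi_j=p_j+I_j$, where
$$
I_j(s):=\frac{\sin\pi d}{\pi}\int_0^\infty\frac{t^{-2d}\Psi_j(t)}{t+s}\,dt,\qquad s\notin(-\infty,0],
$$
is $O(|s|^{-H})$ throughout the sector $|\arg s|\le\frac34\pi$, and $p_j$ are real polynomials. Moreover,
$$
p_0(s)=\begin{cases}-\psi(0)(s+\eps), & m=1,\\ \psi(0)s^3-\psi'(0)s^2, & m=2,\end{cases}
\qquad p_1(s)=\varphi(1)s^{m-1}+\text{lower order terms}.
$$
\end{lem}

\begin{proof}
The bound on $I_j$ holds because $\Psi_j(t)=O(\min(1,t^{-1}))=O(t^{d-1/2})$ on $(0,\infty)$.

If $\chi(y)=\nu^m\chi_g(y/\nu)$, then by \eqref{form} and \eqref{nudef}
$$
a(\psi,\chi)=\nu^{\gamma+1}a(\chi_\varphi,\chi_g)=\nu\langle\varphi,g\rangle=\int_0^\nu L\psi\,L\chi\,dy .
$$
So the functional $\chi\mapsto a(\psi,\chi)-\int_0^\nu L\psi\,L\chi\,dy$ on $C^m[0,\nu]$ vanishes whenever $\chi^{(j)}(\nu)=0$ for all $j<m$.
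It is therefore a real linear combination of these $m$ values. For $\chi(y)=e^{-zy}$ it equals $e^{-\nu z}p_1(z)$, where $p_1$ is a real
polynomial of degree less than $m$.

Let us compute both of its terms for this $\chi$, with $z$ nonreal and $\Re z>0$. Integration by parts gives
$$
\int_0^\nu L\psi\,L\chi\,dy=\big((-z^2)^m+\eps^2\big)\Psi_0(z)+p_0(-z).
$$
Further, $\widehat\chi(-w)=(e^{\nu(w-z)}-1)/(w-z)$ and $e^{\nu w}\Psi_0(w)=\Psi_1(-w)$, whence
$$
a(\psi,\chi)=-\frac1{2\pi i}\int_{i\Real}(-w^2)^{-d}\left(\frac{\Psi_0(w)}{w-z}+e^{-\nu z}\frac{\Psi_1(w)}{w+z}\right)dw .
$$
The integrand is $O(|w|^{-2-2d})$ at infinity in $\Pi$. Fold the path onto the two sides of the positive semiaxis, where
$(-w^2)^{-d}=t^{-2d}e^{\pm i\pi d}$ at $w=t\pm i0$. The only pole crossed is $w=z$, and we get
$$
a(\psi,\chi)=(-z^2)^{-d}\Psi_0(z)-I_0(-z)-e^{-\nu z}I_1(z).
$$
This proves \eqref{main} for $j=0$, first for $\Re z>0$ and then by analytic continuation. To obtain it for $j=1$, replace $z$ with $-z$ and
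multiply by $e^{-\nu z}$.

Finally, let $z\to\infty$ along the ray $\arg z=\pi/4$. Since $\psi(\nu-y)=\varphi(1)y^m/m!+o(y^m)$ as $y\to0$, we have
$z^{m+1}\Psi_1(z)\to\varphi(1)$. Hence \eqref{main} with $j=1$ gives $p_1(-z)/(-z)^{m-1}\to\varphi(1)$.
\end{proof}

\subsection{The structural function}
The next lemma shows that $Y$ is a Wiener--Hopf factor of $\Lambda$, and computes the quantities from which all our constants derive.

\begin{lem}\label{lem-Y}\

\medskip\noindent
a) The function $Y$ is regular, $Y(\bar z)=\overline{Y(z)}$, and
\begin{equation}\label{WH}
\Lambda(z)=(1+z^2)Y(z)Y(-z),\qquad z\in i\Real\setminus\{0\}.
\end{equation}
The ratio of $|Y(z)|$ to $|z|^{-d}|1+z|^{m-1+d}$ lies between $1/C$ and $C$ on $\Pi$. It tends to $1$ as $z\to0$ along the positive semiaxis,
uniformly in $H$.

\medskip\noindent
b) $Y(i)=\sqrt{\gamma/2}\;e^{i\pi(m-1-d)/4}$.

\medskip\noindent
c) As $s\to+\infty$, we have $1/Y(s)=1-s^{-1}\cot\theta+o(s^{-1})$ if $m=1$, and
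$$
\frac{s}{Y(s)}=1-\frac{\cot\theta}{s}+\frac1{2\sin^2\theta}\Big(\frac1{s^2}-\frac{\cos\theta}{\sin3\theta}\,\frac1{s^3}\Big)+o(s^{-3})
\qquad\text{if } m=2 .
$$
\end{lem}

\begin{proof}
a) Since $2z/(z^2+\xi^2)=(z-i\xi)^{-1}+(z+i\xi)^{-1}$, the exponent in \eqref{Ydef} is a Cauchy integral. Its density is smooth away from the
origin, so it extends continuously to $\Pi$. Also, $2\log|Y|$ is the Poisson integral of $\log\omega$. Thus $|Y(i\xi)|^2=\omega(\xi)$, which is \eqref{WH}.

Recall that for $\Re c\le0$ the function $\log|z-c|$ is the Poisson integral of its values on $i\Real$. Hence twice the logarithm of the ratio in
question is the Poisson integral of
$$
\log\frac{1-|\xi|^\gamma}{(1-\xi^2)(1+\xi^2)^{\gamma/2-1}} .
$$
This function is bounded and tends to zero at the origin, both uniformly in $H$.

\medskip\noindent
b) We have $\omega(\xi)=|\xi|^{2(m-1-d)}\omega(1/\xi)$. The substitution $\xi\mapsto1/\xi$ in \eqref{Ydef} therefore gives
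$\log Y(z)-\log Y(1/z)=(m-1-d)\log z$ for $z>0$, and so on all of $\Pi$. At $z=i$ the left side is $2i\Im\log Y(i)$.
It remains to note that $|Y(i)|^2=\omega(1)=\gamma/2$.

\medskip\noindent
c) Writing $\omega(\xi)=\xi^{2m}|1-\xi^{-\gamma}|/|1-\xi^2|$ for $\xi>0$, we obtain
$$
\frac{s^{m-1}}{Y(s)}=\sqrt{1+s^{-2}}\,\exp\left(-\frac1\pi\int_0^\infty\frac{s\log|1-\xi^{-\gamma}|}{s^2+\xi^2}\,d\xi\right).
$$
For $0<k<\gamma$, termwise integration of the logarithmic series over $(0,1)$ and $(1,\infty)$ gives
$$
\int_0^\infty\xi^{k-1}\log|1-\xi^{-\gamma}|\,d\xi=\frac\gamma{k^2}-\sum_{j\ge1}\frac{2\gamma}{j^2\gamma^2-k^2}=\frac\pi k\cot k\theta .
$$
By dominated convergence the exponent is $-b/s+o(s^{-1})$, where $b=\cot\theta$. If $m=2$, then $\gamma>3$, and the identity
$\frac{s}{s^2+\xi^2}=\frac1s-\frac{\xi^2}{s^3}\frac{s^2}{s^2+\xi^2}$ refines this to $-b/s+\frac13s^{-3}\cot3\theta+o(s^{-3})$.
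The coefficients of $s^{-2}$ and $-s^{-3}$ in $s/Y(s)$ are then
$$
\frac{b^2+1}2=\frac1{2\sin^2\theta}\quad\text{and}\quad
\frac{b^3}6+\frac b2-\frac{\cot3\theta}3=\frac{b(b^2+1)^2}{2(3b^2-1)}=\frac{\cos\theta}{2\sin^2\theta\sin3\theta}. \qedhere
$$
\end{proof}

We now choose a contour that does not depend on $H$. The zeros of $\Lambda$ solve $(-z^2)^{\gamma/2}=1$, and
$z\Lambda'(z)=-\gamma(-z^2)^m$ at each of them. The zeros in $\Pi$ are $\pm i$ and, if $m=2$ and $d\ge0$, also $\zeta=e^{i\theta d}$ and $\bar\zeta$.
(For $m=2$ and $d=0$ these two coincide with the simple zero $1$ of $\Lambda(z)=1-z^4$.) Put
$$
\Omega:=\begin{cases}[0,\infty), & m=1,\\ [0,\tfrac12]\cup\{z:|\arg(z-\tfrac12)|\le\tfrac\pi4\}, & m=2,\end{cases}
\qquad \Sigma:=\partial\Omega\setminus\{0\}.
$$
The extra zeros lie inside the wedge, at a distance from $\Sigma$ bounded below, because $0\le\theta d<\frac\pi{10}$ and
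$\cos\frac\pi{10}-\sin\frac\pi{10}>\frac12$.

Traverse the boundary of $\Omega$ from infinity to $0$ on its lower side and back to infinity on its upper side. Integration of
$dz/(2\pi i\Lambda(z))$ along this path defines a complex measure $\mu$ on $\Sigma$. On $\Sigma\cap\Real$ the two sides combine to give
\begin{equation}\label{mu}
\mu(dt)=\frac1\pi\Im\frac1{\Lambda(t+i0)}\,dt=-\frac{\sin\pi d}{\pi}\,\frac{t^{2d}\,dt}{|e^{i\pi d}-(-1)^mt^\gamma|^2}.
\end{equation}
The last denominator is at least $(1+t^{2\gamma})/C$ there. On the two rays, present for $m=2$, we have $|\mu|(dt)\le C|t|^{-4}|dt|$.

Let $\ell$ be the imaginary axis with small detours to the right of $\pm i$. By Cauchy's theorem,
\begin{equation}\label{fold}
\frac1{2\pi i}\int_\ell\frac{h(z)}{\Lambda(z)}\,dz=\int_\Sigma h\,d\mu
\end{equation}
for every regular $h$ such that $h/\Lambda$ is $O(|z|^{-c})$ with $c<1$ at the origin and $O(|z|^{-2})$ at infinity.
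By Jordan's lemma, the latter condition can be replaced with $O(|e^{-yz}/z|)$ for some $y>0$.

\subsection{An a priori estimate}
The following lemma is the core of the proof. It shows that the functions $S_j:=\Phi_j/Y$ are nearly polynomials.
The effect of the drift is measured by $\eta:=\eps^2\int_0^\nu|\psi|\,dy$, which vanishes if $m=2$.

\begin{lem}\label{lem-apriori}
There are real polynomials $Q_0$, of degree at most $m$, and $Q_1\equiv\varphi(1)$ with the following property. Let $N$ be the sum of the absolute
values of their coefficients. Then for large $\nu$ the functions $R_j:=S_j-Q_j$ satisfy
\begin{align}
|R_j(s)|&\le C\big(N\nu^{-1/2}+\eta\big)|s|^{-1/2}, && s\in\Sigma,\label{R1}\\
|R_j(s)|&\le C\big(N\nu^{-1}+\eta\big)|s|^{-1}, && s\in\Pi .\label{R2}
\end{align}
\end{lem}

\begin{proof}
By Lemmas \ref{lem-Laplace} and \ref{lem-Y}, $S_j$ is regular and $S_j(z)=O(|z|^{-1/2}+|z|^m)$. Divide \eqref{main} by $Y(-z)$ and use \eqref{WH}.
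On the imaginary axis this gives
\begin{equation}\label{split}
(1+z^2)Y(z)\Psi_j(z)=S_j(-z)+\frac{g_j(z)}{\Lambda(z)},
\end{equation}
with the regular function
$$
g_j(z):=(1+z^2)Y(z)^2e^{-\nu z}S_{1-j}(z)+\eps^2(1+z^2)Y(z)\Psi_j(z).
$$
Let $\Re s>0$, multiply \eqref{split} by $(z+s)^{-5}/(2\pi i)$ and integrate over $i\Real$. In the relevant half-planes, all three integrands are
$O(|z|^{-1/2})$ at the origin, $O(|z|^{-2})$ at infinity, and bounded near $\pm i$. Closing the contour to the right, we see that the left side
contributes zero. Closing it to the left, we see that $S_j(-z)$ contributes $S_j^{(4)}(s)/4!$. By \eqref{fold}, the last term contributes
$-R_j^{(4)}(s)/4!$, where
\begin{equation}\label{Rdef}
R_j(s):=-\int_\Sigma\frac{g_j(t)}{t+s}\,\mu(dt).
\end{equation}
Hence $Q_j:=S_j-R_j$ is a polynomial. Since $|\arg t|\le\pi/4$ on $\Sigma$,
\begin{equation}\label{mass}
|R_j(s)|\le\frac{\sqrt2}{|s|}\int_\Sigma|g_j|\,d|\mu|<\infty,\qquad s\in\Pi .
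\end{equation}
Letting $s\to+\infty$, we conclude that $Q_j$ is real, $\deg Q_0\le m$ and $Q_1=\lim S_1(s)=\varphi(1)$.

To estimate $R_j$, define
$$
M:=\max_{j}\ \sup_{s\in\Sigma}\ (\Re s)^{1/2}|R_j(s)| .
$$
This is finite, by \eqref{mass} for $|s|\ge1$ and by the bound on $S_j$ for $|s|\le1$.
Consider the image of the measure $|(1+t^2)Y(t)^2|\,|\mu|(dt)$ under the map $t\mapsto r=\Re t$. By Lemma \ref{lem-Y}\,(a) and the description of $\mu$,
it has a density $\sigma(r)\le C$, and $\pi \sigma(r)\to|\sin\pi d|$ as $r\to0$, uniformly in $H$. So there is a constant $\kappa<1$ such that, for large $\nu$,
$$
\pi \sigma(r)e^{-\nu r/2}\le\kappa,\qquad r>0 .
$$
The second term of $g_j$ occurs only for $m=1$, and $\eps^2|\Psi_j|\le\eta$ on $\Pi$. Writing $S_{1-j}=R_{1-j}+Q_{1-j}$, we find that the image of
$|g_j|\,d|\mu|$ has a density not exceeding
$$
D(r):=\Big(\frac\kappa\pi Mr^{-1/2}+CN(1+r)^2\Big)e^{-\nu r/2}+C\eta\min\big(r^{-1/2},r^{-\gamma}\big).
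$$
Since $(1+r)^2e^{-\nu r/2}\le C(\nu r)^{-1/2}$, we have $D(r)\le\big(\kappa M/\pi+CN\nu^{-1/2}+C\eta\big)r^{-1/2}$.
Now use in \eqref{Rdef} the inequality $|t+s|\ge r+\Re s$ and the integral
$$
\int_0^\infty\frac{r^{-1/2}}{r+\Re s}\,dr=\pi(\Re s)^{-1/2}.
$$
The result is $M\le\kappa M+C(N\nu^{-1/2}+\eta)$, which proves \eqref{R1}. Since $\gamma>1$, it follows that
$$
\int_0^\infty D(r)\,dr\le C\big(M\nu^{-1/2}+N\nu^{-1}+\eta\big)\le C\big(N\nu^{-1}+\eta\big),
$$
and \eqref{mass} gives \eqref{R2}.
\end{proof}

\subsection{Inversion of the Laplace transform}
We next recover $\psi$ from $\Phi_0$ and $\Phi_1$. The resulting formula also shows that the drift is negligible.

\begin{lem}\label{lem-inv}
For $0<y<\nu$,
\begin{equation}\label{psi}
\psi(y)=\frac2\gamma\Im\big\{\Phi_0(-i)e^{iy}\big\}+\int_\Sigma\Big(\Phi_0(t)e^{-ty}+\Phi_1(t)e^{-t(\nu-y)}\Big)\mu(dt)+v(y),
\end{equation}
where $|v|+|v'|\le C\eta$; in particular $v=0$ if $m=2$. For large $\nu$, we have $N>0$ and
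\begin{equation}\label{eta}
\eta+|\eps|\,\|\psi\|_\infty\le CN/\nu .
\end{equation}
\end{lem}

\begin{proof}
Since $\Psi_0$ is entire, $\psi(y)=\frac1{2\pi i}\int_\ell\Psi_0(z)e^{zy}dz$, as a principal value at infinity. Express $\Psi_0$ by dividing \eqref{main}
by $\Lambda$. The ratios $\Phi_j/\Lambda$ are $O(|z|^{d-1/2})$ at the origin and $O(|z|^{-1})$ at infinity in $\Pi$, so \eqref{fold} applies directly to the term with $\Phi_1$.
In the term with $\Phi_0$, substitute $z\mapsto-z$. The path now passes to the left of $\pm i$. Moving it back to $\ell$ produces the first term of
\eqref{psi}, as $\Lambda'(\pm i)=\pm i\gamma$, and then \eqref{fold} applies again.

The remaining term, present only for $m=1$, is $v(y)=\eps^2\int_0^\nu G(y-u)\psi(u)\,du$. By the same calculation with $1$ in place of $\Phi_j$,
$$
G(y):=\frac1{2\pi i}\int_\ell\frac{e^{zy}}{\Lambda(z)}\,dz=\frac2\gamma\mathbf 1_{\{y>0\}}\sin y+\int_0^\infty e^{-t|y|}\mu(dt).
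$$
By \eqref{mu}, $\int(1+t)\,|\mu|(dt)\le C$ in this case. Thus $G$ is bounded and Lipschitz, which gives the bound on $v$.

Estimate \eqref{eta} is trivial for $m=2$. For $m=1$ we have $\int Y(t)(t^{-1/2}+t)\,|\mu|(dt)\le C$, so \eqref{psi} and Lemma \ref{lem-apriori} give
$\|\psi\|_\infty\le C(N+\eta)$. Since $\eta\le\beta^2\|\psi\|_\infty/\nu$, we get $\|\psi\|_\infty\le CN$ for large $\nu$, and \eqref{eta} follows.
Finally, $N=0$ would imply $\eta=0$ and $S_0=S_1=0$, and hence $\psi=0$.
\end{proof}

\subsection{Asymptotic analysis}
The polynomial $Q_0$ can now be identified, and this locates $\nu$ up to a multiple of $\pi$.

\begin{lem}\label{lem-nu}
For large $\nu$ there are an integer $k$ and a real number $A\ne0$ such that $N\le C|A|$ and
\begin{equation}\label{quant}
\nu=\pi\big(k-\tfrac12\big)-\theta d^2+O(\nu^{-1}).
\end{equation}
Moreover, up to errors $O(|A|/\nu)$, understood coefficientwise for the polynomials,
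\begin{equation}\label{data}
Q_0=AP,\qquad \varphi(1)=-(-1)^kA,\qquad (-1)^{m-1}\psi^{(m-1)}(0)=A\sin m\theta .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{R2} and \eqref{eta}, $|sR_j(s)|\le CN/\nu$ on $\Pi$. We expand $S_0(s)=\big(p_0(s)+o(1)\big)/Y(s)$ as $s\to+\infty$ by means of
Lemma \ref{lem-Y}\,(c).

If $m=1$, put $A:=\psi(0)/\sin\theta$. Then $Q_0(s)=-\psi(0)(s+\eps-\cot\theta)=AP(s)+O(N/\nu)$.

If $m=2$, then $\theta\in(\frac\pi5,\frac\pi3)$ and we put $A:=\psi(0)/(2\sin\theta\sin3\theta)$. The expansion gives
\begin{gather*}
Q_0(s)=\psi(0)\Big(s^2-s\cot\theta+\frac1{2\sin^2\theta}\Big)-\psi'(0)(s-\cot\theta),\\
\lim_{s\to+\infty}sR_0(s)=-\frac{A\sin2\theta+\psi'(0)}{2\sin^2\theta}.
\end{gather*}
The second line shows that $\psi'(0)=-A\sin2\theta+O(N/\nu)$. The first then becomes $Q_0=AP+O(N/\nu)$, because
$2\cos\theta\sin3\theta-\sin2\theta=\sin4\theta$ and $\sin3\theta/\sin\theta-2\cos^2\theta=\cos2\theta$.

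In both cases $P(-i)=e^{im^2\theta}$, so that
\begin{equation}\label{Phii}
\Phi_0(-i)=\overline{Y(i)}\,Ae^{im^2\theta}+O(N/\nu),\qquad \Phi_1(i)=Y(i)\varphi(1)+O(N/\nu).
\end{equation}
Since $\Lambda(i)=0$, equation \eqref{main} at $z=i$ implies $|\Phi_0(-i)+e^{-i\nu}\Phi_1(i)|\le\eta$.
By Lemma \ref{lem-Y}\,(b) and the identity $m^2\theta=\frac\pi2(m-d)+\theta d^2$, this reads
\begin{equation}\label{match}
A\,e^{i(\nu+\pi/2+\theta d^2)}+\varphi(1)=O(N/\nu).
\end{equation}
Thus all coefficients of $Q_0$ and $Q_1$ are bounded by $C|A|+CN/\nu$, and so $0<N\le C|A|$ for large $\nu$.
Divide \eqref{match} by $A$. The imaginary part gives \eqref{quant}, and the real part gives the value of $\varphi(1)$.
\end{proof}

The approximation of $\varphi$ is obtained by differentiating \eqref{psi}. For the rest of this subsection, $H$ and $\beta$ are fixed and the constants may depend on them.
For a real polynomial $Q$ of degree at most $m$, define
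$$
F_Q(y):=\int_\Sigma t^mY(t)Q(t)e^{-ty}\mu(dt),\qquad y>0 .
$$
If $m=2$, fold the two rays of $\Sigma$ onto the real axis. This crosses the $q$ zeros of $\Lambda$ in the wedge, at which $\Lambda'(z)=-\gamma z^3$.
Setting $q=0$ for $m=1$, we get from \eqref{mu} and \eqref{rho}, in both cases,
\begin{equation}\label{FQ}
F_Q(y)=-\int_0^\infty\rho(t)Q(t)e^{-ty}\,dt+\frac q\gamma\Re\Big\{\frac{Y(\zeta)}\zeta Q(\zeta)e^{-\zeta y}\Big\}.
\end{equation}
Here $|\rho(t)|(1+t)^m\le C\min(t^{1/2},t^{-1-2H})$. Therefore $F_Q(y)$ and $yF_Q'(y)$ are bounded, and $F_Q$ is integrable on $(0,\infty)$.
We write $F_1$ for $F_Q$ with $Q\equiv1$.

\begin{lem}\label{lem-phi}
Let $\delta:=m^2\theta-\frac\pi4(m-1-d)-\frac\pi2m$. With $A$ and $k$ from Lemma \ref{lem-nu}, uniformly on $[0,1]$,
\begin{equation}\label{phi}
\frac{\varphi(x)}A=\sqrt{\frac2\gamma}\,\sin(\nu x+\delta)+F_P(\nu x)-(-1)^{k+m}F_1\big(\nu(1-x)\big)+O(\nu^{-1}).
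\end{equation}
Moreover, $A^2=\gamma+O(\nu^{-1})$ and
\begin{equation}\label{mean}
\nu\int_0^1\varphi(x)\,dx=A\sin m\theta+O\big(\nu^{-1}+|\beta|\nu^{-H-1/2}\big).
\end{equation}
\end{lem}

\begin{proof}
Recall that $\varphi(y/\nu)=(-1)^m\psi^{(m)}(y)-\eps\psi(y)$, and substitute \eqref{psi} with $\Phi_j=YQ_j+YR_j$ into the first term.
By \eqref{eta}, $\eps\psi$ and $v^{(m)}$ are $O(N/\nu)$. By \eqref{R2}, the contribution of $R_j$ to the integral is at most
$$
\frac{CN}\nu\int_\Sigma|t|^{m-1}|Y(t)|\,|\mu|(dt)=O(N/\nu).
$$
Consequently,
$$
\varphi(y/\nu)=\frac2\gamma\Im\big\{(-i)^m\Phi_0(-i)e^{iy}\big\}+F_{Q_0}(y)+(-1)^m\varphi(1)F_1(\nu-y)+O(N/\nu).
$$
Now \eqref{data}, \eqref{Phii} and Lemma \ref{lem-Y}\,(b) give \eqref{phi} on $(0,1)$, and by continuity on $[0,1]$.
Since $F_P$ and $F_1$ are bounded and integrable, integrating the square of \eqref{phi} gives $A^{-2}=\gamma^{-1}+O(\nu^{-1})$.

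For the last claim, note that
$$
\nu\int_0^1\varphi\,dx=\int_0^\nu L\psi\,dy=(-1)^{m-1}\psi^{(m-1)}(0)-\frac\beta\nu\int_0^\nu\psi\,dy .
$$
In view of \eqref{data}, it remains to show that $\int_0^\nu\psi\,dy=O(1+\nu^{-d})$ when $m=1$. The first and the last terms of \eqref{psi} integrate to $O(1)$.
The middle term vanishes if $d=0$. Otherwise, by \eqref{R1} and \eqref{eta}, its integral is bounded by
$$
C+C\int_0^1t^{d}\big(1+(\nu t)^{-1/2}\big)\min(\nu,t^{-1})\,dt\le C\big(1+\nu^{-d}\big). \qedhere
$$
\end{proof}

\subsection{Enumeration alignment}
It remains to show that $k=n$ for the $n$-th eigenvalue, once $n$ is large. Let $K_\tau$, $\tau\in[0,1]$, be the covariance operator with
parameters $(\frac12+\tau d,\tau\beta)$. These form a compact set, so \eqref{quant} holds uniformly in $\tau$.
The kernel of $K_\tau$ is jointly continuous in $\tau$ and its two arguments. By the minimax principle, each eigenvalue $\lambda_n(\tau)$ is continuous in $\tau$.
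Also, $0<\lambda_n(\tau)\le n^{-1}\operatorname{tr}K_\tau\le C/n$. Hence the numbers $\nu_n(\tau)$, defined by \eqref{nudef}, are continuous in $\tau$ and tend to
infinity uniformly.

By \eqref{quant}, for all large $n$ the continuous function
$$
\tau\mapsto\frac{\nu_n(\tau)}\pi+\frac12+\frac{(\tau d)^2}{2m+2\tau d}
$$
stays within distance $\frac14$ of the integers. The nearest integer is therefore the same for all $\tau$. At $\tau=0$ it equals $n$ by \eqref{classical}. Thus $k=n$.

For $m=2$, choose the sign of $\varphi_n$ so that $A<0$. Since $\delta+\frac\pi2=\frac{2H+1}8\pi-\frac{2H-1}{2H+3}\pi$, Theorem \ref{thm-ifBm} follows from
Lemmas \ref{lem-nu} and \ref{lem-phi} and formula \eqref{FQ}.

For $m=1$, choose $A>0$. Since $\delta=\frac{2H-1}8\pi-\frac{2H-1}{2H+1}\frac\pi2$, we obtain in the same way the asymptotic formulas of Theorem \ref{thm-fOU},
but with $\nu_n$ defined by \eqref{nudef}. The sequence in that theorem is instead the large root $\tilde\nu_n$ of
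$\tilde\nu^\gamma(1+\beta^2/\tilde\nu^2)=\nu_n^\gamma$, so that $\tilde\nu_n=\nu_n+O(n^{-1})$. As $yF_Q'(y)$ is bounded, replacing $\nu_n$ with $\tilde\nu_n$
changes these formulas only within their residuals. This completes the proof of both theorems. \qed

\end{document}
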